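\documentclass[preprint]{elsarticle}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\journal{arXiv}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Lt}{\widetilde{L}^{d,\infty}}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}}
\newcommand{\done}{\hfill$\square$\par\medskip}

\begin{document}
\begin{frontmatter}
\title{A short proof of uniqueness for mild solutions to the Navier-Stokes equations in weak-type $L^d$ space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study mild solutions to the forced Navier-Stokes equations in $\R^d$, $d\geq3$, with values in $\Lt$, the closure of $L^{d,\infty}\cap L^\infty$ in $L^{d,\infty}$. Zhan proved that they are unique in $C((0,T];\Lt)\cap L^\beta(0,T;\Lt)$ for $\beta>2d/(d-2)$, provided that one solution with the given data is continuous at $t=0$. His proof rests on the existence and maximal regularity of solutions to a dual problem. We replace that construction by a single energy estimate, in which the equation for the difference $w$ of two solutions is tested with $(1-\epsilon\Delta)^{-1}w$. The argument is the same in every dimension $d\geq3$, and it also covers the endpoint $\beta=2d/(d-2)$.
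\end{abstract}
\end{frontmatter}

\section{Introduction}
Let $d\geq3$ and $0<T<\infty$. We are concerned with the Cauchy problem
\begin{equation}\label{NS}
\begin{cases}
\partial_tu-\Delta u+\nabla\cdot(u\otimes u)+\nabla p=f&\text{in }(0,T)\times\R^d,\\
\nabla\cdot u=0&\text{in }(0,T)\times\R^d,\\
u(0)=u_0&\text{in }\R^d,
\end{cases}
\end{equation}
for a velocity $u$ and a pressure $p$, the force $f$ and the initial velocity $u_0$ being given. For $f=0$, mild solutions are unique in $C([0,T];L^3(\R^3))$ by a theorem of Furioli, Lemari\'e-Rieusset, and Terraneo \cite{FLT}. Other proofs are due to Meyer \cite{Meyer}, who used a bilinear estimate in $L^{3,\infty}$, to Monniaux \cite{Monniaux}, who used maximal regularity, and to Lions and Masmoudi \cite{LM}, who used duality and also treated $L^\infty(0,T;L^d)$ for $d\geq4$. Forced solutions that are continuous in weak-type spaces were studied by Farwig, Nakatsuka, and Taniuchi \cite{FNT} and by Okabe and Tsutsui \cite{OT}.

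Continuity at $t=0$ cannot simply be dropped, as the forced examples of Albritton, Bru\'e, and Colombo \cite{ABC} show. Zhan \cite{Zhan} proved that it is enough to require it of one solution. The competing solutions may then be unbounded in $L^{d,\infty}$ as $t\to0$. We mention two related results for $d=3$ and $f=0$. Galdi \cite{Galdi} showed, by duality, that a very weak solution in $C((0,T];L^3)$ which attains its initial value weakly in $L^2$ is a Leray-Hopf solution. May \cite{May} recently gave a proof of uniqueness in $L^p(0,T;Y)\cap C([0,T];B^{-1}_{\infty,\infty})$, where $p>2$ and $Y$ is the closure of the Schwartz class in $L^{3,\infty}$. There both solutions are continuous at $t=0$ in the Besov norm. Neither result contains Zhan's theorem, and we know of no earlier proof of it other than the original one.

The purpose of this paper is to give a short direct proof of Zhan's theorem. We first recall its setting.

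\head{Definition 1} (weak-type spaces)\textbf{.} For $1<p<\infty$ we equip $L^{p,\infty}=L^{p,\infty}(\R^d)$ with the norm
$$\|g\|_{p,\infty}=\sup_{0<|S|<\infty}|S|^{\frac1p-1}\int_S|g|\,dx.$$
Let $\PP$ be the Leray projection and $L^{d,\infty}_\sigma=\PP L^{d,\infty}$. The spaces $\Lt$ and $\Lt_\sigma$ are the closures in $L^{d,\infty}$ of $L^{d,\infty}\cap L^\infty$ and $L^{d,\infty}_\sigma\cap L^\infty$, respectively.

\medskip
We use the same symbols for spaces of scalar, vector and matrix fields. The Euclidean norm is $|\cdot|$, and the norm of $L^2(\R^d)$ is $\|\cdot\|_2$. Our conventions are $(a\otimes b)_{ij}=a_ib_j$, $(\nabla\cdot G)_j=\sum_i\partial_iG_{ij}$ and $G:\nabla z=\sum_{i,j}G_{ij}\partial_iz_j$.

\head{Definition 2} (mild solution)\textbf{.} Let $u_0\in\Lt_\sigma$, and let $f$ belong to $L^1(0,T;L^1)$ or to $L^1(0,T;L^{r,\infty})$ for some $1<r<\infty$. A field $u\in C((0,T];\Lt_\sigma)\cap L^2(0,T;\Lt_\sigma)$ is a mild solution of \eqref{NS} on $(0,T)$ if
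\begin{equation}\label{mild}
u(t)=e^{t\Delta}u_0+\int_0^te^{(t-s)\Delta}\PP\big(f-\nabla\cdot(u\otimes u)\big)(s)\,ds,\qquad 0<t<T.
\end{equation}

For $\beta>2d/(d-2)$ the following statement is \cite[Theorem 1]{Zhan}. The endpoint requires no additional work in our proof.

\head{Theorem 1.} Let $d\geq3$ and $\beta\geq2d/(d-2)$, and let $u_0$ and $f$ be as in Definition 2. Suppose that for some $T_0\in(0,T]$ the problem \eqref{NS} has a mild solution $v\in C([0,T_0];\Lt_\sigma)$ on $(0,T_0)$. Then any two mild solutions
$$u_1,u_2\in C((0,T];\Lt_\sigma)\cap L^\beta(0,T;\Lt_\sigma)$$
with the data $u_0$ and $f$ coincide on $(0,T)\times\R^d$.

\medskip
Combined with a local existence theorem, this gives unconditional uniqueness. The simplest case is the following.

\head{Corollary 1.} Let $d\geq3$ and $f=0$, and let $u_0\in L^d$ be divergence free. Then \eqref{NS} has at most one mild solution in $C((0,T];\Lt_\sigma)\cap L^{2d/(d-2)}(0,T;\Lt_\sigma)$.

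\medskip
Let us explain the proof. For the difference $w=u-v$ of two solutions, of which $v$ is continuous at $t=0$, we show that
$$\frac1\tau\int_0^\tau\|w(s)\|_2^2\,ds\to0\quad(\tau\to0),\qquad\|w(t)\|_2^2\leq e^{KT}\|w(s)\|_2^2\quad(0<s<t).$$
Together these force $w=0$. The second statement would follow from testing the equation with $w$, but $\nabla w$ is not known to be square integrable. In \cite{Zhan} this obstacle is avoided through the dual problem. One solves a mollified dual system by a fixed point argument, proves an energy estimate, improves the integrability of the gradient by iteration, applies maximal $L^p$-$L^q$ regularity, passes to a weak limit, and checks that the limit is an admissible test function.

We use instead the explicit test function $z=(1-\epsilon\Delta)^{-1}w$. Since $w=z-\epsilon\Delta z$, the nonlinear term splits into the usual term, with $z$ in place of $w$, and an error with a factor $\epsilon$. The dissipation absorbs the error. The one constant that may blow up as $s\to0$ appears multiplied by $\epsilon$, so it does not enter the final inequality.

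\head{Remark 1} (origin of the ideas)\textbf{.} From \cite{Zhan} we take the iteration through the spaces $L^{d/k,\infty}$, which shows that $w$ is small in $L^2$ near $t=0$, and the observation that only $v$ affects the growth of the $L^2$ norm. Lemma 1 below is a time-averaged form of that iteration. The comparison of two solutions in the energy norm is classical \cite{Serrin}; see also \cite{LM}. So is the splitting of a coefficient into a small part and a bounded part \cite{vW}. Pairing a difference of solutions with its resolvent is a device used by Brezis and Crandall \cite{BC} for nonlinear diffusion. Yosida approximation followed by absorption is familiar in the Navier-Stokes theory from the work of Sohr and his coauthors \cite{Sohr,FGS}, and the quantity $\|z\|_2^2+\epsilon\|\nabla z\|_2^2$ is the energy of the simplified Bardina model \cite{CLT}. Our contribution is the observation that this quantity satisfies a closed differential inequality in the class of Theorem 1 (Lemma 2).

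\medskip
Section 2 lists the standard facts that we need. Section 3 contains the proofs of Theorem 1 and Corollary 1. No result of \cite{Zhan} is used.

\section{Preliminaries}
Throughout, $C$ denotes a constant that depends only on $d$ and on the exponents involved.

\head{Proposition 1.} Let $d\geq3$ and $1<p,q,r<\infty$. Then
\begin{enumerate}
\item[(i)] $\|gh\|_{r,\infty}\leq C\|g\|_{p,\infty}\|h\|_{q,\infty}$ if $1/r=1/p+1/q$;
\item[(ii)] $\|g\|_2^2\leq C\|g\|_{d,\infty}\|g\|_{d/(d-1),\infty}$;
\item[(iii)] $\|g\varphi\|_2\leq C\|g\|_{d,\infty}\|\nabla\varphi\|_2$ for $\varphi\in H^1$;
\item[(iv)] $\|e^{t\Delta}\PP\nabla\cdot G\|_{p,\infty}\leq Ct^{-1/2}\|G\|_{p,\infty}$ for $t>0$.
\end{enumerate}

Here (i) and (ii) are the H\"older and interpolation inequalities for weak-type spaces \cite[Section 1.1]{Grafakos}. Part (iii) combines the H\"older inequality in Lorentz spaces with the Sobolev inequality $\|\varphi\|_{L^{2d/(d-2),2}}\leq C\|\nabla\varphi\|_2$; see \cite{ONeil}. Part (iv) holds because the convolution kernel of $e^{t\Delta}\PP\nabla\cdot$ has $L^1$ norm $Ct^{-1/2}$ \cite[Chapter 11]{LR}.

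\head{Proposition 2} (\cite[Chapter III, Lemma 1.2]{Temam})\textbf{.} Let $I$ be a compact interval, $y\in L^2(I;H^1)$ and $\partial_ty\in L^2(I;H^{-1})$. After modification on a null set of times, $y\in C(I;L^2)$, and $\|y\|_2^2$ is absolutely continuous with derivative $2\langle\partial_ty,y\rangle$.

\medskip
The definition of $\Lt$ enters only through the next statement.

\head{Proposition 3.} Let $I$ be a compact interval and $g\in C(I;\Lt)$. There is $K>0$ such that
$$\big\||g(t)|\varphi\big\|_2^2\leq\tfrac12\|\nabla\varphi\|_2^2+K\|\varphi\|_2^2\qquad\text{for all }t\in I,\ \varphi\in H^1.$$
\textbf{Proof.} Let $\delta>0$. Since $g(I)$ is compact, there are $b_1,\dots,b_n\in L^{d,\infty}\cap L^\infty$ such that each $g(t)$ is within distance $\delta$ of some $b_j$ in $L^{d,\infty}$. By Proposition 1 (iii),
$$\big\||g(t)|\varphi\big\|_2\leq C\delta\|\nabla\varphi\|_2+\max_j\|b_j\|_{L^\infty}\|\varphi\|_2.$$
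Choose $\delta$ with $C\delta=1/2$ and square.\done

\section{Proof of the uniqueness}
Since $T$ is finite, it suffices to treat $\beta=2d/(d-2)$, that is,
$$\frac1\beta+\frac1d=\frac12.$$
In the two lemmas below, $u,v\in C((0,T];\Lt_\sigma)\cap L^\beta(0,T;\Lt_\sigma)$ are mild solutions on $(0,T)$ with the same data. Set
$$w=u-v,\qquad G=u\otimes u-v\otimes v=u\otimes w+w\otimes v,\qquad h=|u|+|v|,\qquad a(t)=\|h(t)\|_{d,\infty}.$$
Then $|w|\leq h$, $|G|\leq h|w|$, $h\in C((0,T];\Lt)$ and $a\in L^\beta(0,T)$. The data cancel when we subtract the two equations \eqref{mild}:
\begin{equation}\label{diff}
w(t)=-\int_0^te^{(t-s)\Delta}\PP\nabla\cdot G(s)\,ds.
\end{equation}

\head{Lemma 1.} We have $w\in L^2(0,T;L^2)$ and
$$\frac1\tau\int_0^\tau\|w(t)\|_2^2\,dt\leq C\|a\|_{L^\beta(0,\tau)}^d,\qquad0<\tau\leq T.$$
\textbf{Proof.} Write $A=\|a\|_{L^\beta(0,\tau)}$ and $N_k(t)=\|w(t)\|_{d/k,\infty}\in[0,\infty]$ for $k=1,\dots,d-1$. Then $N_1\leq a$. By \eqref{diff} and Proposition 1 (i), (iv),
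$$N_{k+1}(t)\leq C\int_0^t(t-s)^{-1/2}a(s)N_k(s)\,ds,\qquad1\leq k\leq d-2.$$
Since $\beta>2$, the norm of $t^{-1/2}$ in $L^{\beta/(\beta-1)}(0,\tau)$ is $C\tau^{1/2-1/\beta}=C\tau^{1/d}$. The Young and H\"older inequalities in time give
$$\|N_{k+1}\|_{L^\beta(0,\tau)}\leq C\tau^{1/d}\|aN_k\|_{L^{\beta/2}(0,\tau)}\leq C\tau^{1/d}A\,\|N_k\|_{L^\beta(0,\tau)}.$$
Hence $\|N_{d-1}\|_{L^\beta(0,\tau)}\leq C\tau^{(d-2)/d}A^{d-1}$. Using Proposition 1 (ii) and $2/d+2/\beta=1$, we conclude that
$$\int_0^\tau\|w\|_2^2\,dt\leq C\int_0^\tau N_1N_{d-1}\,dt\leq C\tau^{2/d}A\,\|N_{d-1}\|_{L^\beta(0,\tau)}\leq C\tau A^d.$$
This proves the lemma.\done

\head{Lemma 2.} If in addition $v\in C([0,T];\Lt_\sigma)$, then there is $K>0$, depending only on $v$, such that
$$\|w(t)\|_2^2\leq e^{KT}\|w(s)\|_2^2,\qquad0<s<t\leq T,$$
where the norms are allowed to be infinite.

\smallskip\noindent
\textbf{Proof.} Fix $s\in(0,T)$. Let $K$ be the constant of Proposition 3 for $v$ on $[0,T]$, and let $M$ be the constant for $h$ on $[s,T]$. Note that $K$ does not depend on $s$. For $0<\epsilon\leq1/(2M)$ set
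$$z=(1-\epsilon\Delta)^{-1}w,\qquad E_\epsilon=\|z\|_2^2+\epsilon\|\nabla z\|_2^2.$$

We first check that $z$ is an admissible test function. By Proposition 1 (iii),
$$\int_{\R^d}|G||\varphi|\,dx\leq\|w\|_2\|h\varphi\|_2\leq Ca\|w\|_2\|\nabla\varphi\|_2,\qquad\varphi\in H^1.$$
Together with Lemma 1, this gives $G\in L^1(0,T;H^{-1})\cap L^2(s,T;H^{-1})$. Thus \eqref{diff} is Duhamel's formula in $H^{-2}$, and
\begin{equation}\label{pde}
\partial_tw=\Delta w-\PP\nabla\cdot G\quad\text{in }L^2(s,T;H^{-2}).
\end{equation}
Consequently $z\in L^2(s,T;H^2)$ and $\partial_tz\in L^2(s,T;L^2)$. Apply Proposition 2 to $z$ and to $\nabla z$. No modification is needed, since $z$ is already continuous in time with values in tempered distributions. We find that $E_\epsilon$ is absolutely continuous on $[s,T]$, with
$$E_\epsilon'=2\langle(1-\epsilon\Delta)\partial_tz,z\rangle=2\langle\partial_tw,z\rangle.$$
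Since $\PP z=z$ and $w=z-\epsilon\Delta z$, testing \eqref{pde} with $z$ yields, almost everywhere on $(s,T)$,
\begin{equation}\label{energy}
E_\epsilon'+2\|\nabla z\|_2^2+2\epsilon\|\Delta z\|_2^2=2\int_{\R^d}G:\nabla z\,dx.
\end{equation}

Now substitute $w=z-\epsilon\Delta z$ in $G$ as well:
$$G=u\otimes z+z\otimes v-\epsilon\,(u\otimes\Delta z+\Delta z\otimes v).$$
The first term contributes nothing to \eqref{energy}. Indeed, $\nabla\cdot u=0$ gives $\int(u\otimes\varphi):\nabla\varphi\,dx=\frac12\int u\cdot\nabla|\varphi|^2\,dx=0$ for $\varphi\in C_c^\infty$, and this extends to $\varphi\in H^1$ by Proposition 1 (iii). The right-hand side of \eqref{energy} is therefore at most
$$2\big\||v|z\big\|_2\|\nabla z\|_2+2\epsilon\|h\nabla z\|_2\|\Delta z\|_2.$$
We use $2xy\leq x^2+y^2$, and then Proposition 3 with $\|\nabla^2z\|_2=\|\Delta z\|_2$, to obtain
\begin{align*}
E_\epsilon'+\|\nabla z\|_2^2+\epsilon\|\Delta z\|_2^2
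&\leq\big\||v|z\big\|_2^2+\epsilon\|h\nabla z\|_2^2\\
&\leq K\|z\|_2^2+\Big(\frac12+\epsilon M\Big)\|\nabla z\|_2^2+\frac\epsilon2\|\Delta z\|_2^2.
\end{align*}
As $\epsilon M\leq1/2$, it follows that $E_\epsilon'\leq KE_\epsilon$. Hence $E_\epsilon(t)\leq e^{KT}E_\epsilon(s)$ for $s\leq t\leq T$. Finally, by the Plancherel and monotone convergence theorems,
$$E_\epsilon(t)=\int_{\R^d}\frac{|\widehat w(t,\xi)|^2}{1+\epsilon|\xi|^2}\,d\xi\longrightarrow\|w(t)\|_2^2\qquad(\epsilon\to0)$$
for every $t\in[s,T]$. This proves the lemma.\done

\head{Proof of Theorem 1.} Let $u$ and $v$ be as in Lemma 2, and let $0<\tau<t\leq T$. Averaging the inequality of Lemma 2 over $s\in(0,\tau)$ and using Lemma 1, we get
$$\|w(t)\|_2^2\leq\frac{e^{KT}}{\tau}\int_0^\tau\|w(s)\|_2^2\,ds\leq Ce^{KT}\|a\|_{L^\beta(0,\tau)}^d.$$
The right-hand side tends to $0$ with $\tau$, because $\beta<\infty$. Thus $u=v$.

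Apply this on $(0,T_0)$ to $u_1$ and the solution $v$ of the theorem. It gives $u_1=v$ on $(0,T_0]$, so $u_1$ extends to an element of $C([0,T];\Lt_\sigma)$. A second application, on $(0,T)$ and with $(u_2,u_1)$ in place of $(u,v)$, gives $u_2=u_1$.\done

\head{Proof of Corollary 1.} By Kato \cite{Kato}, for $f=0$ and divergence free $u_0\in L^d$ there is a mild solution $v\in C([0,T_0];L^d_\sigma)$ for some $T_0\in(0,T]$, where $L^d_\sigma=\PP L^d$. This space embeds continuously in $\Lt_\sigma$, so Theorem 1 applies.\done

\end{document}
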